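# Leptonic CP violation from one heavy neutrino beyond the minimal seesaw

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flavour composition of a heavy neutrino found at SHiP or FCC-ee has been proposed as a probe of leptonic CP violation in the seesaw model with two singlets. We extend this probe to any number of singlets and any additional source of neutrino mass. Our assumption is that the observed state and one partner account for the light mass matrix up to a remainder of norm $\epsilon$. We give a necessary and sufficient condition for the measured mixings to be compatible with CP invariance. At large mixing, CP invariance confines the flavour fractions to within an angle $\simeq\epsilon/\sqrt{m_am_b}$ of four points, where $m_{a,b}$ are the two largest light masses. These points were missing from the null hypothesis of the original proposal. We construct a test whose $5\sigma$ level is guaranteed for any number $N$ of events. It misses a fraction $O(N^{-1/2}+\epsilon/\sqrt{m_am_b})$ of the CP phases, and no test based on flavour counts achieves a better order. In the minimal model, $10^4$ flavour-tagged decays give a CP fraction of at least 88% for either ordering.

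## 1 Introduction

Singlet fermions lighter than the $Z$ boson could generate neutrino masses through the seesaw mechanism [1] and be produced at SHiP or FCC-ee [2]. With $n$ singlets the Lagrangian is

$$
\mathcal L=\mathcal L_{SM}-\Big(\bar L^\alpha Y^{\alpha i}\tilde\Phi N_R^i+\tfrac12M_i\,\bar N_R^{ic}N_R^i+h.c.\Big).
$$

At leading order in the active-sterile mixing, the light mass matrix in the flavour basis is $m=-\sum_iM_i\Theta_i\Theta_i^T$, with $\Theta_i=(U_{ei},U_{\mu i},U_{\tau i})^T$. A search that finds the state $N_1$ can measure

$$
\kappa=M_1|\Theta_1|^2,\qquad p_\alpha=|v_\alpha|^2,\qquad v=\Theta_1/|\Theta_1| .
$$

Large event samples require $\kappa$ to be far above the light masses. For $n=2$ the flavour fractions $p_\alpha$ are then fixed by the PMNS matrix [3–5]. Caputo, Hernández, Kekic, López-Pavón and Salvado [6] turned this into a test of CP violation. They found $5\sigma$ sensitivity in more than 70% of the plane of the Dirac and Majorana phases $(\delta,\phi_1)$ for sufficiently large mixing.

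Later work has described the flavour ellipse of the minimal model [7] and estimated the statistics needed to measure its Majorana phase [8]. For $n=3$, Ref. [9] studied the reconstruction of the parameters from three resolved heavy states. References [10] mapped the flavour ratios allowed when $\delta$ is the only source of CP violation. Singular-value bounds with a bounded mass correction were used in [11] to test the number of singlets. To our knowledge, no test of CP invariance from a single heavy state has been shown to hold beyond $n=2$.

In this letter we provide one. We consider the class $\mathcal T(\epsilon)$ of theories in which

$$
m=-\kappa\,vv^T-M_2\Theta_2\Theta_2^T+\Delta,\qquad \|\Delta\|\le\epsilon , \tag{1}
$$

where $\|\cdot\|$ is the largest singular value. The partner $N_2$ need not be observed. The remainder $\Delta$ is an arbitrary complex symmetric matrix, which may come from further singlets, triplets or loops. The minimal model is $\epsilon=0$. The one-loop corrections from $N_1$ and $N_2$ only rescale their terms in eq. (1) [12].

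Even for $\epsilon=0$ our test differs from that of [6], whose null hypothesis consists of the points $\delta,\phi_1\in\{0,\pi\}$. It is well known that $\phi_1=\pm\pi/2$ also conserves CP, with opposite CP parities for the two massive neutrinos [13]. We will see that at large mixing these are the *only* values compatible with a CP-invariant Lagrangian.

We denote the lightest mass by $m_0$. The other two masses are $m_j'=(m_j^2+m_0^2)^{1/2}$, with $j=a,b$ and $m_a>m_b$. Here $(a,b)=(3,2)$ for normal ordering (NH) and $(2,1)$ for inverted ordering (IH). We define

$$
S=m_a+m_b,\qquad \tan^2\vartheta=m_b/m_a ,\qquad \cos d(p,p')=\sum_\alpha\sqrt{p_\alpha p'_\alpha}.
$$

The distance $d$ is the angle between the unit vectors $\sqrt p$ and $\sqrt{p'}$. It never exceeds the angle $\arccos|v^\dagger v'|$ between the corresponding amplitudes.

As in [6], the ordering, splittings and mixing angles are taken as known. Numerical values use the rounded inputs $s_{12}^2=0.31$, $s_{13}^2=0.022$, $s_{23}^2=1/2$, $m_a=50$ meV and $\Delta m^2_{sol}=75$ meV$^2$. This gives $m_b=8.66$ meV (NH) or $49.24$ meV (IH).

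## 2 Heavy neutrino mixings versus CP invariance

### 2.1 The minimal model

Let $U_j$ be the columns of the PMNS matrix in the standard parametrization, without Majorana phases. For $\epsilon=0$ and $\kappa\to\infty$, the direction $v$ tends to [3,4]

$$
v^\infty(\delta,\phi_1)=\cos\vartheta\,U_a+e^{i\psi}\sin\vartheta\,U_b,\qquad \psi=\phi_1+\pi/2 . \tag{2}
$$

Here $\phi_1$ is the relative Majorana phase of columns $a$ and $b$. Its sign convention plays no role. Section 2.3 rederives eq. (2) with an error bound.

Undoing the atmospheric rotation, $v^\infty=R_{23}\,y$, we find

$$
\begin{aligned}
\text{NH}:\quad y&=\big(\cos\vartheta\,s_{13}e^{-i\delta}+\sin\vartheta\,s_{12}c_{13}e^{i\psi},\ \ \sin\vartheta\,c_{12}e^{i\psi},\ \ \cos\vartheta\,c_{13}-\sin\vartheta\,s_{12}s_{13}e^{i(\psi+\delta)}\big),\\
\text{IH}:\quad y&=\big(c_{13}t,\ \ \cos\vartheta\,c_{12}-\sin\vartheta\,s_{12}e^{i\psi},\ \ -s_{13}e^{i\delta}t\big),\qquad t=\cos\vartheta\,s_{12}+\sin\vartheta\,c_{12}e^{i\psi}.
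\end{aligned}
$$

Set $\sigma=\psi+\delta$ for NH and $\sigma=\psi$ for IH. The moduli $|y_k|$ depend only on $\sigma$, and they never vanish for the measured angles. The phase $\omega=\arg y_2-\arg y_3$ equals $-\delta$ plus a function of $\sigma$. Hence the change of variables $(\delta,\phi_1)\to(\sigma,\omega)$ preserves area. Without any expansion in $\theta_{13}$ or in the mass ratio,

$$
p_e^\infty=\bar p+h\cos\sigma,\qquad p_\mu^\infty=G+H\cos\omega , \tag{3}
$$

where

$$
\begin{aligned}
\bar p&=\cos^2\!\vartheta\,|U_{ea}|^2+\sin^2\!\vartheta\,|U_{eb}|^2,& h&=\sin2\vartheta\,|U_{ea}U_{eb}|,\\
G&=c_{23}^2|y_2|^2+s_{23}^2|y_3|^2,& H&=\sin2\theta_{23}\,|y_2y_3| .
\end{aligned}
$$

Both $G$ and $H$ are functions of $p_e$ alone. Indeed $|y_3|^2=1-p_e-|y_2|^2$, with $|y_2|^2=c_{12}^2\sin^2\vartheta$ for NH and $|y_2|^2=1-p_e/c_{13}^2$ for IH.

The allowed flavour region is therefore a rectangle in $(\cos\sigma,\cos\omega)$. Its four corners $p^c$, at $\sigma_c,\omega_c\in\{0,\pi\}$, correspond to

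$$
\delta\in\{0,\pi\},\qquad\phi_1=\pm\pi/2,\qquad v^c=\cos\vartheta\,U_a\pm\sin\vartheta\,U_b . \tag{4}
$$

They are listed in Table 1.

| | $\cos\sigma_c$ | $p_e^c$ | $p_\mu^c$ for $\cos\omega_c=+1,\,-1$ | $p_e^c/p_\mu^c$ |
|---|---|---|---|---|
| NH | $-1$ | 0.00557 | 0.7987, 0.1957 | 0.0070, 0.028 |
| NH | $+1$ | 0.12145 | 0.7206, 0.1580 | 0.17, 0.77 |
| IH | $-1$ | 0.03528 | 0.5100, 0.4547 | 0.069, 0.078 |
| IH | $+1$ | 0.93989 | 0.05876, 0.00135 | 16, 700 |

**Table 1.** Flavour fractions at the four corners.

The corners are realized by CP-invariant theories. Take the phases (4) and a purely imaginary Casas–Ibarra angle $z=i\gamma$ [14]. Each vector $\Theta_i$ is then real or purely imaginary. After a rephasing of the singlets, the Lagrangian is real for every $\gamma$.

The null points of [6] lie instead near the centre of the rectangle. For IH they give $p_e/p_\mu\simeq1.9$, far from every entry in Table 1. A test against those points alone, applied to a CP-invariant theory at large mixing, would announce a discovery with probability tending to one as the statistics grow.

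### 2.2 An exact criterion

If CP is conserved, there is a flavour basis in which $m$ is real and $v$ is real or purely imaginary. Rephasing all lepton doublets by $i$ if necessary, we take $v$ real. Up to signs that can be absorbed in $v$, we then have

$$
m=\sum_j\eta_j\,m_j'\,U_jU_j^T,\qquad \eta_j=\pm1,\qquad\delta\in\{0,\pi\},\qquad v_\alpha=\pm\sqrt{p_\alpha}. \tag{5}
$$

The sum includes the lightest state, of mass $m_0$. Let $\mathrm{sv}_2$ denote the second largest singular value, and define

$$
\Lambda(p,\kappa)=\min\ \mathrm{sv}_2\big(m+\kappa\,vv^T\big), \tag{6}
$$

where the minimum is over the discrete choices in eq. (5) and over $m_0\ge0$.

**Result 1.** *A CP-invariant theory in $\mathcal T(\epsilon)$ reproduces the data $(p,\kappa)$ if and only if $\Lambda(p,\kappa)\le\epsilon$.*

*Proof.* By eq. (1), the matrix $X=m+\kappa vv^T$ differs by $\Delta$ from a matrix of rank at most one. Hence $\mathrm{sv}_2(X)\le\epsilon$.

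Conversely, take the minimizing $X$ and diagonalize it as $X=\sum_{j=2}^4\xi_je_je_j^T$, with real orthonormal $e_j$ and $|\xi_2|\ge|\xi_3|\ge|\xi_4|$. Introduce three singlets with $\Theta_j=\sqrt{-\xi_j/M_j}\;e_j$. These vectors are real or imaginary, so the theory conserves CP. It satisfies eq. (1) with $\|\Delta\|=|\xi_3|=\Lambda$. ∎

Thus $\Lambda$ is the smallest extra contribution to neutrino masses that explains the data without CP violation. Choosing $m_0=0$ and using Weyl's inequality gives $\Lambda\le\|m\|=m_a$ for *all* data. Some bound on the remainder is therefore indispensable: for $\epsilon\ge m_a$, four singlets can mimic any observation.

### 2.3 Large mixing

Define

$$
\tilde m=\sqrt{m_a^2+\epsilon^2}+\epsilon,\qquad \bar\epsilon=\epsilon+\frac{\tilde m^2}{\kappa-\tilde m},\qquad P=1-vv^\dagger ,
$$

and assume $\kappa>\tilde m$. Every theory in $\mathcal T(\epsilon)$, whether or not it conserves CP, satisfies

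$$
m_0\le\epsilon,\qquad\|PmP^T\|\le\bar\epsilon . \tag{7}
$$

To see this, write $K=m-\Delta=-\kappa vv^T-ww^T$, with $w=\sqrt{M_2}\,\Theta_2$. Since $K$ has rank at most two, $m_0\le\epsilon$, and hence $\|K\|\le\tilde m$. Moreover,

$$
v^\dagger Kv^*=-\kappa-(v^\dagger w)^2,\qquad PKv^*=-(v^\dagger w)\,Pw .
$$

These relations give

$$
|v^\dagger w|^2\ge\kappa-\tilde m,\qquad \|PKP^T\|=|Pw|^2\le\frac{\tilde m^2}{\kappa-\tilde m}. \tag{8}
$$

Adding $P\Delta P^T$ proves eq. (7).

A first consequence is that the prediction (2) is stable. Let $v_\pm$ be $v^\infty$ evaluated at $\phi_1$ and $\phi_1+\pi$, and let $\alpha_\pm$ be their angles with $v$. The matrix $m^0=\frac S2(v_+v_-^T+v_-v_+^T)$ is the light mass matrix with $m_0$ set to zero, and $\|m-m^0\|=m_0\le\bar\epsilon$. For any two vectors, $\|xx'^T+x'x^T\|\ge|x||x'|$. Equation (7) therefore yields

$$
\tfrac S2\sin\alpha_+\sin\alpha_-\le2\bar\epsilon .
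$$

The angle between $v_+$ and $v_-$ is $2\vartheta$, so the larger of $\alpha_\pm$ is at least $\vartheta$. The smaller one then obeys

$$
\sin\alpha\le\frac{4\bar\epsilon}{\sqrt{S\,m_b}} . \tag{9}
$$

### 2.4 The CP-conserving region

When CP is conserved, eq. (9) can be replaced by a bound with the best possible leading coefficient. For $\bar\epsilon<m_b$ define

$$
\rho=\arccos\Bigg\{\bigg[\frac1S\sum_{j=a,b}m_j\Big(1-\frac{\bar\epsilon^2}{m_j^2}\Big)^{1/3}\bigg]^{3/2}\Bigg\}+\arctan\bigg[\Big(\frac{m_b^2+\bar\epsilon^2}{m_a^2+\bar\epsilon^2}\Big)^{1/4}\bigg]-\vartheta . \tag{10}
$$

Expanding, $\rho=\bar\epsilon/\sqrt{m_am_b}+O(\bar\epsilon^2)$. The scale $\sqrt{m_am_b}$ is 21 meV for NH and 50 meV for IH.

**Result 2.** *Every CP-invariant theory in $\mathcal T(\epsilon)$ with $\bar\epsilon<m_b$ satisfies $d(p,p^c)\le\rho$ for one of the four corners. The leading coefficient of $\rho$ cannot be reduced.*

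*Proof.* Work in the real basis (5). Let $\nu_1\ge\nu_2$ be the eigenvalues of $PmP$ on the plane orthogonal to $v$. By eq. (7), $|\nu_{1,2}|\le\bar\epsilon$.

By Cauchy interlacing [15], the middle eigenvalue $\lambda$ of $m$ lies in $[\nu_2,\nu_1]$. Since $\bar\epsilon<m_b$, we must have $\lambda=\pm m_0$, and the other two eigenvalues have opposite signs. The overall sign of $m$ is irrelevant below, so we take them to be $m_a'$ and $-m_b'$. Put $S'=m_a'+m_b'$.

Let $x_j=U_j^Tv$, and let $\lambda_j$ be the corresponding eigenvalues of $m$. The cofactor identity [15] reads

$$
(\zeta-\nu_1)(\zeta-\nu_2)=\sum_jx_j^2\prod_{k\ne j}(\zeta-\lambda_k).
$$

Evaluating it at $\zeta=m_a'$ and $\zeta=-m_b'$ gives

$$
x_a^2=\frac{(m_a'-\nu_1)(m_a'-\nu_2)}{S'(m_a'-\lambda)},\qquad x_b^2=\frac{(m_b'+\nu_1)(m_b'+\nu_2)}{S'(m_b'+\lambda)} . \tag{11}
$$

Consider $v'=(\pm\sqrt{m_a'}\,U_a\pm\sqrt{m_b'}\,U_b)/\sqrt{S'}$, with the signs of $x_a$ and $x_b$. Its overlap with $v$ is

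$$
v\cdot v'=\frac1{S'}\Big[\frac{A}{\sqrt{m_a'-\lambda}}+\frac{B}{\sqrt{m_b'+\lambda}}\Big],
$$

where $A^2=m_a'(m_a'-\nu_1)(m_a'-\nu_2)$ and $B^2=m_b'(m_b'+\nu_1)(m_b'+\nu_2)$. The two quantities under the square roots add up to $S'$. Hölder's inequality therefore eliminates $\lambda$:

$$
v\cdot v'\ge F^{3/2},\qquad F(\nu_1,\nu_2)=\frac{A^{2/3}+B^{2/3}}{S'} .
$$

The function $(xx')^{1/3}$ is concave for positive arguments. Hence $F$ is concave on the square $|\nu_{1,2}|\le\bar\epsilon$, and its minimum is at a vertex. For $|x|\le1$ we have

$$
(1-x)^{2/3}\ge1-\tfrac23x-\tfrac13x^2,\qquad 1-\tfrac13x^2\ge(1-x^2)^{1/3}.
$$

The first inequality is equivalent to $(1-x)(1+x/3)^3\le1$, which is the arithmetic-geometric mean inequality. The second is Bernoulli's inequality.

At $\nu_1=\nu_2=\pm\bar\epsilon$, apply these with $x=\nu_1/m_a'$ and $x=-\nu_1/m_b'$. The linear terms cancel in $F$, which shows that these vertices do not lie below the vertex $(\bar\epsilon,-\bar\epsilon)$. Thus

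$$
1-F\le\frac1{S'}\sum_{j=a,b}m_j'\Big[1-\Big(1-\frac{\bar\epsilon^2}{m_j'^2}\Big)^{1/3}\Big].
$$

Each term of the sum is a series in negative powers of $m_j'$ with positive coefficients. The right-hand side is therefore largest at $m_0=0$. This bounds the angle between $v$ and $v'$ by the first term of eq. (10).

The angle between $v'$ and the corner $v^c$ with the same signs is $\arctan\sqrt{m_b'/m_a'}-\vartheta$. It increases with $m_0$, and $m_0\le\bar\epsilon$. The triangle inequality then gives $d(p,p^c)\le\rho$.

For sharpness, take $m_0=0$ and $\nu_1=-\nu_2=\epsilon'<\epsilon$ in eq. (11). This defines a unit vector whose component along the massless state is $\epsilon'/\sqrt{m_am_b}$. No component of $v^c$ vanishes, so for small $\epsilon'$ the distance $d$ equals the angle between $v$ and $v^c$, which is $\epsilon'/\sqrt{m_am_b}+O(\epsilon'^2)$.

It remains to realize this vector. Subtracting the rank-one matrix $(Xv)(Xv)^T/(v^TXv)$ from $X=m+\kappa vv^T$ shows that, for real $v$ and real $m$ with $m_0=0$,

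$$
\mathrm{sv}_2(X)\le\|PmP\|+\frac{m_a^2}{\kappa-m_a}. \tag{12}
$$

For large $\kappa$ the right-hand side is below $\epsilon$, so Result 1 supplies a CP-invariant theory. ∎

The test tolerates a substantial remainder. The centre of the rectangle, $\sigma=\omega=\pi/2$, is at distance at least 0.55 (IH) or 0.34 (NH) from every corner. Equation (10) gives $\rho=0.53$ for IH at $\bar\epsilon=25$ meV, and $\rho=0.28$ for NH at $\bar\epsilon=5$ meV. For IH, flavour fractions can thus establish CP violation even if unseen physics contributes up to half of the atmospheric mass scale.

## 3 Measuring the flavour fractions

We model the experiment as $N$ background-free decays whose flavours are drawn independently with probabilities $p_\alpha$. At FCC-ee this idealizes the decays $N_1\to\ell_\alpha q\bar q'$ for $M_1\gg m_\tau$. When the $\tau$ channel is closed, as for $M_1\simeq1$ GeV at SHiP, one can use electrons and muons alone. That case is treated at the end of Sect. 4.

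For orientation, $10^{13}$ $Z$ bosons produce about $10^{12}|\Theta_1|^2$ heavy neutrinos of mass 30 GeV, using the branching ratio quoted in [6]. If a third of them are tagged, $N=10^4$ corresponds to $|\Theta_1|^2\simeq3\times10^{-8}$. Then $\kappa\simeq0.9$ keV and $\bar\epsilon-\epsilon\simeq0.003$ meV, so the finite-mixing correction is negligible.

The two heavy states need not be resolved. By eq. (8), the sine of the angle between $\Theta_1$ and $\Theta_2$ is at most $\tilde m/(\kappa-\tilde m)$. Since $\cos d$ is concave in each argument, any incoherent mixture of the two flavour distributions lies within that angle of $p$. It suffices to add this angle to $\rho$.

## 4 CP discovery potential

Let $f_\alpha$ be the observed frequencies, and let

$$
D(u\|q)=u\ln\frac uq+(1-u)\ln\frac{1-u}{1-q}.
$$

For each corner, the signs $s_e=-\cos\sigma_c$ and $s_\mu=-\cos\omega_c$ point into the rectangle. For $\alpha=e,\mu$ we define a threshold $u_\alpha^c$ by

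$$
q_\alpha^c=\sin^2\!\big(\arcsin\sqrt{p^c_\alpha}+s_\alpha\rho\big),\qquad N\,D(u_\alpha^c\|q_\alpha^c)=15.1,\qquad s_\alpha(u_\alpha^c-q_\alpha^c)>0 . \tag{13}
$$

A flavour is not used if the angle leaves $(0,\pi/2)$ or if there is no solution. We reject the corner $c$ when $s_\alpha(f_\alpha-u_\alpha^c)\ge0$ for $\alpha=e$ or $\alpha=\mu$. CP violation is declared when all four corners are rejected.

**Result 3.** *Let $\bar\epsilon<m_b$ and $r=N^{-1/2}+\bar\epsilon/\sqrt{m_am_b}$.*

*(a) For every $N$ and every CP-invariant theory in $\mathcal T(\epsilon)$, the probability of a false discovery is below $5.6\times10^{-7}$.*

*(b) Fix $\beta>0$. Outside a fraction at most $Cr$ of the $(\delta,\phi_1)$ plane, every theory in $\mathcal T(\epsilon)$ yields a discovery with probability at least $1-\beta$. The constant $C$ depends only on $\beta$ and the oscillation parameters.*

*(c) In the limit of large mixing, consider any test based on the flavour counts that satisfies (a). For small $r$, its discovery probability in the minimal model is below $1/2$ in a fraction at least $C'r$ of the plane. The constant $C'>0$ depends only on the oscillation parameters.*

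The level in (a) is slightly stricter than $\Delta\chi^2=25$ for one degree of freedom, the $5\sigma$ convention of [6].

*Proof of (a).* The angle $\arcsin\sqrt{p_\alpha}$ is a latitude on the unit sphere, so it changes by at most $d$. By Result 2 there is a corner for which $s_\alpha(p_\alpha-q_\alpha^c)\le0$ for both flavours. The Chernoff bound for a binomial variable [16] gives

$$
\Pr\big[s_\alpha(f_\alpha-u_\alpha^c)\ge0\big]\le e^{-ND(u_\alpha^c\|p_\alpha)}\le e^{-ND(u_\alpha^c\|q_\alpha^c)}=e^{-15.1}.
$$

A discovery requires the rejection of this corner, which has probability at most $2e^{-15.1}<5.6\times10^{-7}$.

*Proof of (b).* We may assume that $r$ is small. Three estimates hold for $\alpha=e,\mu$:

- Pinsker's inequality $D(u\|q)\ge2(u-q)^2$ and eq. (10) give $|u_\alpha^c-p_\alpha^c|=O(r)$.
- Equation (9) gives $|p_\alpha-p_\alpha^\infty|=O(r)$, with $p^\infty$ evaluated at $\phi_1$ or at $\phi_1+\pi$.
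- Hoeffding's inequality [16] gives $|f_\alpha-p_\alpha|\le\sqrt{\ln(4/\beta)/2N}$ for both flavours, with probability at least $1-\beta$.

On this last event, a corner survives only if $s_\alpha(p_\alpha^\infty-p_\alpha^c)\le O(r)$ for both flavours. By eq. (3), the electron condition reads

$$
h\,[1-\cos(\sigma-\sigma_c)]\le O(r).
$$

The functions $G$ and $H$ are then within $O(r)$ of their values at the corner. The muon condition becomes

$$
H\,[1-\cos(\omega-\omega_c)]\le O(r).
$$

Since $h$ and $H$ are positive, each corner can survive only in a rectangle with sides $O(\sqrt r)$. There are four corners and two choices of $\phi_1$, so the total area is $O(r)$.

*Proof of (c).* Complex conjugation shows that $p^\infty$ is even under $(\delta,\psi)\to(-\delta,-\psi)$. It is therefore stationary at each point (4), and $d(p^\infty,p^c)$ grows at most quadratically with the distance in the phase plane. For small $d_0$, the set $d(p^\infty,p^c)\le d_0$ thus has area at least a constant times $d_0$. We use two values of $d_0$.

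First let $d\le1/(4\sqrt N)$. The total variation distance between the samples drawn from $p^\infty$ and from $p^c$ is at most

$$
(1-\cos^{2N}d)^{1/2}\le\sqrt N\sin d\le\tfrac14 .
$$

The corner is CP invariant, so the discovery probability is below $1/4+5.6\times10^{-7}$.

Next let $d\le\epsilon/(2S)$. Take the real vector $v_\alpha=\pm\sqrt{p_\alpha^\infty}$ with the signs of $v^c$. The mass matrix of the corner is $m^c=\frac S2(v^c\hat v^T+\hat vv^{cT})$, where $\hat v=\cos\vartheta\,U_a\mp\sin\vartheta\,U_b$. Hence $\|Pm^cP\|\le S\sin d\le\epsilon/2$. By eq. (12) and Result 1, a CP-invariant theory in $\mathcal T(\epsilon)$ has exactly the same flavour fractions at large $\kappa$. The discovery probability is then bounded as in (a).

The larger of the two values of $d_0$ is at least a constant times $r$. ∎

For explicit numbers we use the CP fraction $R_{CP}$ as defined in [6]. It is the fraction of the phase plane in which the expected counts of the minimal model lead to a discovery. We take $\kappa\to\infty$ and keep the whole CP-invariant part of $\mathcal T(\epsilon)$ as the null hypothesis.

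By eq. (3), a corner can survive only if $|\sigma-\sigma_c|<\Sigma$ and $|\omega-\omega_c|<\Omega$, where

$$
\cos\Sigma=1-\frac{|u_e^c-p_e^c|}{h},\qquad \cos\Omega=\min_{p_e}\ \cos\omega_c\,\frac{u_\mu^c-G(p_e)}{H(p_e)} .
$$

The minimum is over $p_e$ between $p_e^c$ and $u_e^c$, and the cosines are clipped to $[-1,1]$. Two corners with the same $\sigma_c$ share the same $\Sigma$. Therefore

$$
R_{CP}\ge1-\sum_{\sigma_c=0,\pi}\frac{\Sigma}{\pi}\,\min\Big(1,\sum_{\omega_c=0,\pi}\frac{\Omega}{\pi}\Big). \tag{14}
$$

As an example, take NH with $\epsilon=0$ and $N=10^4$. Rounding the thresholds conservatively, eq. (13) gives:

- for $\cos\sigma_c=-1$: $u_e=0.0102$ and $u_\mu=0.7763,\ 0.2179$, so that $\Sigma\le0.403$ and $\Omega\le0.389,\ 0.401$;
- for $\cos\sigma_c=+1$: $u_e=0.1038$ and $u_\mu=0.6956,\ 0.1785$, so that $\Sigma\le0.803$ and $\Omega\le0.516,\ 0.385$.

Equation (14) then gives $R_{CP}\ge0.89$. Table 2 collects further evaluations of the same formula.

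| | $N=10^3$ | $N=10^4$ | $N=10^5$ |
|---|---|---|---|
| IH | 0.72 (0.72) | 0.88 (0.85) | 0.96 (0.91) |
| NH | 0.63 (0.27) | 0.89 (0.61) | 0.96 (0.78) |

**Table 2.** Lower bounds on $R_{CP}$ for $\epsilon=0$. The values in brackets use only the electron fraction and do not depend on $\theta_{23}$.

Much of this reach survives a nonzero remainder. With $N=10^4$, eq. (14) gives $R_{CP}\ge0.64$ for IH with $\epsilon=5$ meV ($\rho=0.101$). For NH with $\epsilon=1$ meV ($\rho=0.049$) it gives $R_{CP}\ge0.67$. These fractions and those of [6] refer to different null hypotheses and should not be compared entry by entry.

Two variants of the test follow from the same estimates.

*Electrons and muons only.* The angle $\arctan\sqrt{p_e/p_\mu}$ is a longitude on the unit sphere. By Result 2, CP invariance keeps it within $\arcsin(\sin\rho/\sqrt{1-p_\tau^c})$ of its value at a corner, provided $\sin\rho<\sqrt{1-p_\tau^c}$. A two-sided binomial test with the constant 15.1 then satisfies (a), where $N$ now counts electron and muon events. At fixed $\sigma$, a surviving corner confines $\cos\omega$ to an interval of length $O(r)$. The missed fraction of phases is therefore $O(\sqrt r)$, and it still tends to zero with $r$.

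*Locating the violation in the PMNS matrix.* The test above establishes CP violation somewhere in the lepton sector. At the null points of [6], for instance, the PMNS matrix is real but Result 2 shows that the heavy sector violates CP. To establish violation in the PMNS matrix itself, one must reject these points as well as the corners. For this we use the radius (9) around all eight points. The added points require two-sided thresholds, so we replace 15.1 by 15.8 to keep the level (a). At the added points $\sin\sigma\sin\omega\neq0$, so eq. (3) is locally invertible and they contribute only $O(r^2)$ to the missed fraction. The rate in (b) is unchanged.

Our analysis includes only counting statistics. Efficiencies, backgrounds and the errors on the oscillation parameters would have to be added in an experimental study. The bound $\epsilon$ is an assumption about the theory. A measurement can be reported without that assumption as a lower limit on $\Lambda$.

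## 5 Conclusions

The flavour fractions of one heavy neutrino can establish leptonic CP violation well beyond the minimal seesaw. For any number of singlets, eq. (6) gives exactly the smallest additional contribution to neutrino masses that a CP-invariant explanation requires. At large mixing, CP-invariant theories lie within an angle $\simeq\epsilon/\sqrt{m_am_b}$ of the four corners of the flavour region of the minimal model. These corners, with $\phi_1=\pm\pi/2$, must be included in the null hypothesis even in the minimal model.

The resulting test has a guaranteed $5\sigma$ level at any sample size. The fraction of CP phases that it misses is of order $N^{-1/2}+\epsilon/\sqrt{m_am_b}$, which is optimal. In the minimal model it covers at least 88% of the phase plane with $10^4$ tagged decays and 96% with $10^5$, for both orderings.
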